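\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Ideal amenability]{Ideal amenability and closed ideals of discrete group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach algebra is ideally amenable if every continuous derivation into the dual of any of its closed ideals is inner. We show that for group algebras of discrete groups this property is neither automatic nor equivalent to amenability. If $G$ has an acylindrically hyperbolic quotient, then $\ell^1(G)$ is not ideally amenable. If $n\geq 3$ and $R$ is an infinite field or $\bZ[1/m]$ with $m\geq 2$, then $\ell^1(\PSL_n(R))$ is ideally amenable. The second result rests on a normal subgroup theorem for these Banach algebras: every nonzero closed ideal has finite codimension, and when $R$ is a field the augmentation ideal is the only nontrivial one.
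\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a Banach algebra and $X$ a Banach $\cA$-bimodule. We write $H^1(\cA,X)$ for the space of continuous derivations from $\cA$ into $X$ modulo the inner ones. By an ideal we always mean a two-sided ideal. The algebra $\cA$ is \emph{amenable} if $H^1(\cA,X^*)=0$ for all $X$, and \emph{weakly amenable} if $H^1(\cA,\cA^*)=0$. It is \emph{ideally amenable} if
\[
H^1(\cA,I^*)=0\quad\text{for every closed ideal $I$ of $\cA$.}
\]
The last notion lies between the other two. It was introduced by M.~E.~Gorgi and T.~Yazdanpanah \cite{GY}, who showed that all $C^*$-algebras have this property and asked when the group algebra of a locally compact group has it.

B.~E.~Johnson proved that $L^1(G)$ is amenable exactly when $G$ is amenable \cite{J1}, and that it is weakly amenable for every $G$ \cite{J2}. So there are two natural candidates for the answer, and two questions.
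\begin{enumerate}
\item[(A)] Is $\ell^1(G)$ ideally amenable for every discrete group $G$?
\item[(B)] If $L^1(G)$ is ideally amenable, must $G$ be amenable?
\end{enumerate}
The closest earlier work concerns the augmentation ideal. Johnson and M.~C.~White found that for $\PSL_2(\bR)$ this ideal is not weakly amenable (see the account in \cite{Choi}), which is why we state (A) for discrete groups. For discrete groups the augmentation ideal gives no obstruction, by work of N.~Gr\o nb\ae k and A.~T.-M.~Lau \cite{GL}. Y.~Choi \cite{Choi} showed that its higher simplicial cohomology also vanishes when the group is commutative-transitive. Question (B) presents a different difficulty, since a counterexample requires control of all closed ideals in the group algebra of a non-amenable group. We know of no earlier result on it.

In this paper we answer both questions in the negative.

In Section~\ref{sec:fail} we construct outer derivations from quasimorphisms. We deduce that $\ell^1(G)$ is not ideally amenable if $G$ has an acylindrically hyperbolic quotient. For the free group $\bF_2$ the failure occurs at an ideal of codimension two, which is the least possible. It follows that ideal amenability of $\ell^1(G)$ is equivalent to amenability of $G$ among subgroups of hyperbolic groups, of right-angled Artin groups and of $3$-manifold groups.

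In Section~\ref{sec:hold} we consider $G=\PSL_n(R)$, where $n\geq3$ and $R$ is an infinite field or $\bZ[1/m]$ with $m\geq 2$. We show that every nonzero closed ideal of $\ell^1(G)$ comes from a finite quotient of $G$, and then that $\ell^1(G)$ is ideally amenable. Thus (B) fails even for the finitely generated Kazhdan group $\SL_3(\bZ[1/2])$. The description of the ideals extends Margulis' normal subgroup theorem \cite{Mar} for these groups. Its known operator algebraic extensions, such as \cite{Bek, BBHP}, concern unitary representations, whereas ours applies to all uniformly bounded representations on Banach spaces. We also show that every group embeds in one whose group algebra is ideally amenable.

Section~\ref{sec:open} records what remains open.

\section{Preliminaries}

From now on groups are discrete unless stated otherwise, and $e$ denotes the identity. We pair $\ell^1(G)$ with $\ell^\infty(G)$ by $\la f,\varphi\ra=\sum_x f(x)\varphi(x)$. For a normal subgroup $N$ of $G$, let $I_N$ be the kernel of the natural map $\ell^1(G)\to\ell^1(G/N)$. This is the smallest closed ideal containing $\delta_s-\delta_e$ for all $s\in N$, and $I_N^\perp$ consists of the bounded functions that are constant on the cosets of $N$. The \emph{augmentation ideal} is $I_G$.

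The group $G$ acts on $\ell^\infty(G)$ by
\[
(s\cdot\varphi)(x)=\varphi(s^{-1}xs).
\]
For a closed ideal $I$ this action passes to $I^*=\ell^\infty(G)/I^\perp$. A map $c$ from $G$ into a $G$-module is a \emph{cocycle} if $c(st)=c(s)+s\cdot c(t)$, and a \emph{coboundary} if $c(s)=s\cdot\psi-\psi$ for some $\psi$. The formula $c(s)=D(\delta_s)\cdot\delta_{s^{-1}}$ identifies the continuous derivations $D\colon\ell^1(G)\to I^*$ with the bounded cocycles $c\colon G\to I^*$, and the inner derivations with the coboundaries \cite{J1}.

The following lemma is well known; compare \cite{DG, GL}.

\begin{lemma}\label{sup}
If a group $M$ acts on a set $X$, then every bounded cocycle $c\colon M\to\ell^\infty(X)$ is a coboundary. Consequently $H^1(\ell^1(G),I^*)=0$ for every group $G$ and every closed ideal $I$ of codimension at most one.
\end{lemma}

\begin{proof}
We may assume that $c$ is real valued. The pointwise supremum $\psi=\sup_t c(t)$ satisfies $\psi=\sup_t c(st)=c(s)+s\cdot\psi$. This proves the first assertion, and the second one for $I=\ell^1(G)$. If $I$ has codimension one, then $I^\perp=\bC\chi$ for a homomorphism $\chi\colon G\to\bT$. The map $\varphi\mapsto\varphi-\varphi(e)\chi$ then induces an isomorphism of $G$-modules from $I^*$ onto $\ell^\infty(G\setminus\{e\})$, and the first assertion applies.
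\end{proof}

A \emph{quasimorphism} is a function $q\colon G\to\bR$ whose defect
\[
\Delta(q)=\sup_{s,t\in G}|q(st)-q(s)-q(t)|
\]
is finite. It is \emph{homogeneous} if $q(s^k)=kq(s)$ for all $s\in G$ and $k\in\bZ$. Every quasimorphism is at bounded distance from its homogenization $s\mapsto\lim_k q(s^k)/k$. A homogeneous quasimorphism is invariant under conjugation and is additive on every amenable subgroup. See \cite{Cal} for these facts.

\section{Failure of ideal amenability}\label{sec:fail}

For Beurling algebras, derivations are obtained from additive functions whose growth is absorbed by the weight \cite{Gr, Zh}. In the next theorem the function is additive only on certain centralizers $C_G(x)$, and its growth is absorbed by $I^\perp$.

\begin{thm}\label{criterion}
Let $N$ be a normal subgroup of $G$ and let $g\in G$. Let $q$ be a homogeneous quasimorphism on $G$ that is additive on $C_G(x)$ for every $x\in gN$. Then there is a continuous derivation $D_q\colon\ell^1(G)\to I_N^*$, depending linearly on $q$, which is not inner unless $q$ is additive on $N$.
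\end{thm}

\begin{proof}
Let $\Omega$ be the union of all conjugates of $gN$. Its indicator function $1_\Omega$ belongs to $I_N^\perp$, and $q$ is additive on $C_G(x)$ for all $x\in\Omega$. Choose a base point in each conjugacy class contained in $\Omega$. For $x\in\Omega$ with base point $x_0$, fix $k_x\in G$ such that $x=k_xx_0k_x^{-1}$. Write $x^s=s^{-1}xs$ and put $\gamma(s,x)=k_x^{-1}sk_{x^s}$. Then
\[
\gamma(s,x)\in C_G(x_0),\qquad \gamma(st,x)=\gamma(s,x)\gamma(t,x^s).
\]
Define $b(s)(x)=0$ for $x\notin\Omega$ and
\[
b(s)(x)=q(\gamma(s,x))+q(k_x)-q(k_{x^s})\quad(x\in\Omega).
\]
Since $q$ is additive on $C_G(x_0)$, we have $b(st)(x)=b(s)(x)+b(t)(x^s)$. Since $s=k_x\gamma(s,x)k_{x^s}^{-1}$, we also have
\begin{equation}\label{close}
\|b(s)-q(s)1_\Omega\|_\infty\leq2\Delta(q)\quad(s\in G).
\end{equation}
So $b$ is a cocycle with values in $\ell^\infty(G)$, and its image in $\ell^\infty(G)/I_N^\perp$ is a bounded cocycle. Let $D_q$ be the corresponding derivation.

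Suppose that $D_q$ is inner. Then for some $\psi\in\ell^\infty(G)$ the cocycle $r(s)=b(s)-s\cdot\psi+\psi$ takes its values in $I_N^\perp$. For $s,t\in N$ we have $g^s\in gN$, and hence
\[
r(st)(g)=r(s)(g)+r(t)(g^s)=r(s)(g)+r(t)(g).
\]
Thus $s\mapsto r(s)(g)$ is additive on $N$. Its difference from $q|_N$ is homogeneous, and is bounded by (\ref{close}). The difference is therefore zero, so $q$ is additive on $N$.
\end{proof}

\begin{cor}\label{free}
The algebra $\ell^1(\bF_2)$ has a closed ideal $I$ of codimension two such that $H^1(\ell^1(\bF_2),I^*)$ is infinite dimensional.
\end{cor}

\begin{proof}
Let $a,b$ be free generators, let $N$ be the subgroup of words of even length, and take $g=a$ and $I=I_N$. Every element of $aN$ has a cyclic centralizer, so Theorem~\ref{criterion} applies to every homogeneous quasimorphism.

For $j\geq1$, count the occurrences of $ab^{2j}a$ in a reduced word and subtract those of its inverse. This is a quasimorphism \cite{Br}. Its homogenization $q_j$ satisfies $q_j(a^2)=q_j(b^{2k})=0$ and $q_j(a^2b^{2k})=\delta_{jk}$ for $k\geq1$. Hence no nontrivial linear combination of the $q_j$ is additive on $N$. The proof of Theorem~\ref{criterion} is unchanged for complex valued $q$, so the classes of the $D_{q_j}$ are linearly independent.
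\end{proof}

Corollary~\ref{free} can also be deduced from the computation of $H^2(\ell^1(\bF_2),\ell^\infty(\bF_2))$ in \cite{Choi} and a long exact sequence. Theorem~\ref{criterion} has the advantage of allowing non-amenable centralizers, which we need next.

An action on a hyperbolic space is \emph{non-elementary} if there are two independent loxodromic elements. A group $Q$ is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic graph \cite[Theorem~1.2]{Os}. We use the following results about such an action.
\begin{enumerate}
\item[(H1)] A subgroup of $Q$ has bounded orbits, is virtually cyclic, or is non-elementary \cite[Theorem~1.1]{Os}.
\item[(H2)] An infinite normal subgroup of a non-elementary subgroup is non-elementary \cite[Lemma~7.1]{Os}.
\item[(H3)] The normal closure in $Q$ of a suitable positive power of a loxodromic element is free \cite{DGO}.
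\item[(H4)] If $M$ is a non-elementary subgroup, then some homogeneous quasimorphism on $Q$ vanishes at all elliptic elements but not identically on $M$.
\end{enumerate}
Statement (H4) is the construction of Bestvina and Fujiwara \cite[Propositions~2, 5 and~6]{BF}. The elements used there lie in any prescribed Schottky subgroup, which we take inside $M$, and the resulting counting quasimorphisms are dominated by the displacement of a base point.

\begin{thm}\label{AH}
If $G$ has an acylindrically hyperbolic quotient, then $\ell^1(G)$ is not ideally amenable.
\end{thm}

\begin{proof}
Let $\theta\colon G\to Q$ be such a quotient map. By (H3) and (H2), $Q$ has a non-abelian free normal subgroup $F$. Put $L=[F,F]$ and choose $h\in F\setminus L$. The group $[L,L]$ is infinite and normal in $Q$. By (H2) and (H4) there is a homogeneous quasimorphism $q$ on $Q$ that vanishes at elliptic elements but not identically on $[L,L]$. In particular $q$ is not additive on $L$.

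Let $x\in hL$. It is a nontrivial element of $F$, so $\la x\ra$ is an infinite cyclic normal subgroup of $C_Q(x)$. By (H2) and (H1), either $C_Q(x)$ has bounded orbits, and then $q$ vanishes on it, or it is virtually cyclic. In both cases $q$ is additive on $C_Q(x)$.

Since $\theta(C_G(y))\subset C_Q(\theta(y))$ for all $y\in G$, Theorem~\ref{criterion} applies to $q\circ\theta$, with $N=\theta^{-1}(L)$ and any $g\in\theta^{-1}(h)$. It gives a derivation that is not inner.
\end{proof}

\begin{cor}\label{classes}
Let $G$ be a subgroup of a hyperbolic group, of a finitely generated right-angled Artin group, or of the fundamental group of a compact $3$-manifold. Then $\ell^1(G)$ is ideally amenable if and only if $G$ is amenable.
\end{cor}

\begin{proof}
Sufficiency follows from \cite{J1}. Suppose that $G$ is not amenable. In the first case $G$ is acylindrically hyperbolic by (H1). In the second it maps onto $\bF_2$ \cite{AM}. In the third, either $G$ or its quotient by an infinite cyclic normal subgroup is acylindrically hyperbolic \cite{MO}. Now apply Theorem~\ref{AH}.
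\end{proof}

\section{Ideal amenability without amenability}\label{sec:hold}

Call a seminorm $p$ on $\ell^1(G)$ \emph{admissible} if it is submultiplicative, $p\leq\|\cdot\|_1$ and $p(\delta_e)=1$. For example, $p(f)=\operatorname{dist}(f,I)$ is admissible when $I$ is a proper closed ideal. An admissible seminorm is invariant under left and right translations. In particular, if $p(f)\geq|f(e)|$ for all $f$ supported in a subgroup $H$, then $p$ is a norm on $\ell^1(H)$.

A bounded function $\varphi$ on a subgroup $S$ is \emph{dominated} by $p$ if $|\la f,\varphi\ra|\leq p(f)$ for all $f\in\ell^1(S)$. For an abelian subgroup $V$ with dual group $\widehat V$, put
\[
\Sigma_p(V)=\{\chi\in\widehat V:\ \chi\text{ is dominated by }p\}.
\]
This is the character space of the separated completion $B$ of $(\ell^1(V),p)$. It is nonempty, compact, and invariant under the normalizer of $V$. The next lemma collects standard facts; see \cite{Dal} for the Banach algebra theory.

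\begin{lemma}\label{basic}
Let $p$ be an admissible seminorm on $\ell^1(G)$ and let $V$ be an abelian subgroup of $G$.
\begin{enumerate}
\item[(a)] If $v\in V$ and $\chi(v)=1$ for all $\chi\in\Sigma_p(V)$, then $p(\delta_v-\delta_e)=0$.
\item[(b)] If $p$ is a norm on $\ell^1(V)$, then $\Sigma_p(V)=\widehat V$.
\item[(c)] Let $S$ be an amenable subgroup and let $\chi\colon S\to\bT$ be a homomorphism dominated by $p$. Then there is $\varphi\in\ell^\infty(G)$, dominated by $p$, such that $\varphi(e)=1$ and
\[
\varphi(sxt)=\chi(st)\varphi(x)\quad(s,t\in S,\ x\in G).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image of $\delta_v$ in $B$ has spectrum $\{1\}$, and its positive and negative powers are bounded. By Gelfand's theorem it is the identity.

(b) If $\Sigma_p(V)\neq\widehat V$, the regularity of $\ell^1(V)$ gives $f\neq0$ and $h$ with $f*h=0$ and $\widehat h=1$ on $\Sigma_p(V)$. Then $h$ is invertible in $B$, and so $p(f)=0$.

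(c) The extensions of $\chi$ to $G$ that are dominated by $p$ form a weak* compact convex set, which is nonempty by the Hahn--Banach theorem. The amenable group $S\times S$ acts on it by the weak* continuous affine maps
\[
((s,t)\varphi)(x)=\chi(st^{-1})\varphi(s^{-1}xt).
\]
Any fixed point has the required properties.
\end{proof}

The next lemma allows us to divide out an abelian normal subgroup while keeping a lower bound for the seminorm.

\begin{lemma}\label{descent}
Let $p$ be an admissible seminorm on $\ell^1(S)$, and let $V$ be an abelian normal subgroup of $S$ with $\Sigma_p(V)=\widehat V$. Let $H$ be a subgroup of $S$ such that
\[
[g,V]=\{gvg^{-1}v^{-1}:v\in V\}
\]
is infinite for every $g\in H\setminus\{e\}$. Then $p'(f)=\inf\{p(f+h):h\in I_V\}$ is an admissible seminorm on $\ell^1(S)$, and
\[
p'(f)\geq|f(e)|\quad(f\in\ell^1(H)).
\]
\end{lemma}

\begin{proof}
Since $I_V$ is an ideal, $p'$ is a submultiplicative seminorm with $p'\leq p$. It suffices to prove the inequality, and we may assume that $f$ has finite support. Let $F$ be its support with $e$ removed.

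For $g\in F$, the characters of $V$ fixed by $g$ form the annihilator of the infinite group $[g,V]$. This is a closed subgroup of infinite index in $\widehat V$, so it is nowhere dense. Hence there is a net $\chi_i\to1$ in $\widehat V$ such that no $\chi_i$ is fixed by an element of $F$. Let $\varphi_i\in\ell^\infty(S)$ correspond to $\chi_i$ as in Lemma~\ref{basic}(c). For $g\in F$ and $v\in V$ we have
\[
\chi_i(gvg^{-1})\varphi_i(g)=\varphi_i(gv)=\chi_i(v)\varphi_i(g),
\]
and therefore $\varphi_i(g)=0$.

Let $\varphi$ be a weak* cluster point of $(\varphi_i)$. It is dominated by $p$, vanishes on $F$, and has $\varphi(e)=1$. Since $\chi_i\to1$, it is constant on the cosets of $V$. So it annihilates $I_V$ and is dominated by $p'$. Thus $|f(e)|=|\la f,\varphi\ra|\leq p'(f)$.
\end{proof}

For the rest of this section, $R$ is an infinite field or $\bZ[1/m]$ with $m\geq2$, and $K$ is its field of fractions. We write the compact dual $\widehat R$ of $(R,+)$ additively. It is an $R$-module under $(x\psi)(y)=\psi(xy)$. Dichotomies of the following kind are familiar from character rigidity; compare \cite{Bek}.

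\begin{lemma}\label{orbits}
Let $r\geq2$ and let $\Sigma$ be a nonempty closed $\SL_r(R)$-invariant subset of $\widehat R^{\,r}$. Then either $\Sigma=\widehat R^{\,r}$, or there is $d\in R\setminus\{0\}$ such that every element of $\Sigma$ is trivial on $dR^r$.
\end{lemma}

\begin{proof}
For $\psi\in\widehat R$, let $J(\psi)$ be the largest ideal of $R$ on which $\psi$ is trivial. It is the annihilator of $R\psi$, so the closure of $R\psi$ is $J(\psi)^\perp$. Applying elementary matrices and taking closures, we obtain the following.
\begin{enumerate}
\item[$(*)$] If $(\chi_1,\dots,\chi_r)\in\Sigma$ and $i\neq j$, then adding any element of $J(\chi_j)^\perp$ to $\chi_i$ gives a point of $\Sigma$.
\end{enumerate}
Assume that the second alternative fails. Since $\SL_r(R)$ permutes the coordinates up to sign, $\bigcap_{\chi\in\Sigma}J(\chi_1)=0$. So either one of these ideals is zero or there are infinitely many of them. A nonzero element of $R$ lies in only finitely many ideals. In either case we can choose a sequence $\chi^{(k)}\in\Sigma$ such that each nonzero element of $R$ belongs to $J_k=J(\chi^{(k)}_1)$ for only finitely many $k$.

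Let $\Sigma'$ be the projection of $\Sigma$ to the last $r-1$ coordinates. By $(*)$ it contains a coset of $(J_k^\perp)^{r-1}$ for each $k$. The Fourier transforms of the normalized Haar measures on these cosets vanish outside $J_k\times\dots\times J_k$. So the measures converge weak* to the Haar measure of $\widehat R^{\,r-1}$. As $\Sigma'$ is closed, $\Sigma'=\widehat R^{\,r-1}$.

By $(*)$ again, $\Sigma$ contains every $\chi$ with $J(\chi_2)=0$. Nonzero ideals of $R$ have finite index and are countable in number, so $\{\psi:J(\psi)\neq0\}$ is countable. It therefore has empty interior in the infinite compact group $\widehat R$. Hence $\Sigma$ is dense, and the lemma follows.
\end{proof}

We can now determine the closed ideals. The proof adapts two devices from representation theory: the descent through the columns of the unitriangular group, as in \cite{BZ}, and Bruhat's double coset argument.

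\begin{thm}\label{ideals}
Let $n\geq3$ and $G=\PSL_n(R)$. Every nonzero closed ideal of $\ell^1(G)$ contains $I_M$ for some normal subgroup $M$ of finite index in $G$. If $R$ is a field, the only closed ideals are $0$, $I_G$ and $\ell^1(G)$.
\end{thm}

\begin{proof}
Let $I$ be a closed ideal. Then $M=\{s\in G:\delta_s-\delta_e\in I\}$ is a normal subgroup, and $I\supset I_M$. If $R$ is a field, then $G$ is simple. If $R=\bZ[1/m]$, then every nontrivial normal subgroup of $G$ has finite index \cite{Mar}. So it suffices to assume $M=\{e\}$ and prove that $I=0$. Under this assumption $I$ is proper, and $p(f)=\operatorname{dist}(f,I)$ is admissible.

Let $E_{ij}$ be the matrix units. Put
\[
t_\lambda=\operatorname{diag}(\lambda,1,\dots,1,\lambda^{-1})\quad(\lambda\in R^\times),
\]
\[
V_k=\Big\{1+\sum_{i<k}x_iE_{ik}:x_i\in R\Big\}\quad(2\leq k\leq n).
\]
Let $S_1=\{t_\lambda:\lambda\in R^\times\}$ and $S_k=V_kS_{k-1}$. Each $V_k$ is abelian, and $S_k=V_k\rtimes S_{k-1}$. The solvable group $S_n$ consists of the upper triangular matrices over $R$ whose diagonal is some $t_\lambda$. Since $n\geq3$, it contains no scalar matrix other than $1$, and we regard it as a subgroup of $G$.

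\smallskip
\emph{Step 1: $\Sigma_p(V_n)=\widehat V_n$.} The set $\Sigma_p(V_n)$ is invariant under the copy of $\SL_{n-1}(R)$ in the upper left corner. If it were proper, Lemmas~\ref{orbits} and~\ref{basic}(a) would give $1+dE_{1n}\in M$ for some $d\neq0$.

\smallskip
\emph{Step 2: every character of $S_1$, composed with the projection $S_n\to S_1$, is dominated by $p$.} Let $p_n$ be the restriction of $p$ to $\ell^1(S_n)$, and put $V_1=S_1$. Suppose that $2\leq k\leq n$ and that $p_k$ is an admissible seminorm on $\ell^1(S_k)$ with $\Sigma_{p_k}(V_k)=\widehat V_k$.

Each $g\in V_{k-1}\setminus\{e\}$ acts on $V_k\cong R^{k-1}$ by an $R$-linear map other than the identity. For $k\geq3$ this map is the upper left block of $g$, and for $k=2$ and $g=t_\lambda$ it is multiplication by $\lambda$. So $[g,V_k]$ is a nonzero submodule of $R^{k-1}$ and is infinite. Apply Lemma~\ref{descent} with $S=S_k$, $V=V_k$ and $H=V_{k-1}$, and let $p_{k-1}$ be the restriction of $p_k'$ to $\ell^1(S_{k-1})$. Then $p_{k-1}$ is admissible and is a norm on $\ell^1(V_{k-1})$. By Lemma~\ref{basic}(b), $\Sigma_{p_{k-1}}(V_{k-1})=\widehat V_{k-1}$, so the construction continues down to $p_1$.

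Let $\pi_k\colon\ell^1(S_k)\to\ell^1(S_{k-1})$ be induced by the projection. Then $f-\pi_kf\in I_{V_k}$, and hence $p_{k-1}(\pi_kf)\leq p_k(f)$. It follows that
\[
|\la\pi_2\cdots\pi_nf,\chi\ra|\leq p_1(\pi_2\cdots\pi_nf)\leq p(f)\quad(f\in\ell^1(S_n),\ \chi\in\widehat S_1),
\]
as claimed.

\smallskip
\emph{Step 3: there is $\varphi\in\ell^\infty(G)$, dominated by $p$, with $\varphi(e)=1$ and}
\begin{equation}\label{vanish}
\varphi(g)=0\quad\text{whenever } g_{n1}\neq0\text{ and }(g^{-1})_{n1}\neq0.
\end{equation}
Here we represent elements of $G$ by matrices in $\SL_n(R)$. Choose $\chi\in\widehat S_1$ with the following property: for every nonzero $d\in R$ there is $\lambda\in R^\times$ such that
\begin{equation}\label{unit}
\lambda-1\in dR\quad\text{and}\quad\chi(t_\lambda)^2\neq1.
\end{equation}
If $R$ is a field, any $\chi$ with $\chi^2\neq1$ will do. If $R=\bZ[1/m]$, take $\chi(t_m)$ of infinite order. Since $R/dR$ is finite, some positive power $\lambda$ of $m$ then satisfies (\ref{unit}). Regard $\chi$ as a character of $S_n$. By Step~2 it is dominated by $p$, and we let $\varphi$ be given by Lemma~\ref{basic}(c).

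Let $g$ be as in (\ref{vanish}). By the Bruhat decomposition, $g=uwu'$ with $u,u'$ upper unitriangular and $w$ monomial, all over $K$. We have $w_{n1}=g_{n1}\neq0$ and $(w^{-1})_{n1}=(g^{-1})_{n1}\neq0$. So $w$ interchanges the first and last coordinate axes, and $w^{-1}t_\lambda w=t_\lambda^{-1}$ for all $\lambda$.

Take a nonzero $d\in R$ with $d\,u_{ij}(u^{-1})_{kl}\in R$ for all indices, and take $\lambda$ as in (\ref{unit}). Then
\[
x=ut_\lambda u^{-1}=1+u(t_\lambda-1)u^{-1}
\]
has entries in $R$, and hence so does
\[
y=g^{-1}xg=(u')^{-1}t_\lambda^{-1}u'.
\]
Thus $x$ and $y$ lie in $S_n$, with diagonals $t_\lambda$ and $t_\lambda^{-1}$. From $xg=gy$ we get
\[
\chi(t_\lambda)\varphi(g)=\chi(t_\lambda)^{-1}\varphi(g),
\]
which proves (\ref{vanish}).

\smallskip
\emph{Step 4: $I=0$.} Let $g\in\SL_n(R)$ be non-scalar. There is a basis $v_1,\dots,v_n$ of $K^n$ with $gv_1=v_n$, and by rescaling $v_2$ we can give it determinant one. So $a\mapsto(aga^{-1})_{n1}$ is a nonzero regular function on the irreducible variety $\SL_n$. The same holds for $g^{-1}$. Moreover $\SL_n(R)$ is Zariski dense in $\SL_n$, because $R$ is infinite and so its closure contains all the elementary subgroups.

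Hence, if $f\in\ell^1(G)$ has finite support, there is $a\in G$ such that (\ref{vanish}) applies to $aga^{-1}$ for every $g\neq e$ in the support. Then
\[
|f(e)|=|\la\delta_a*f*\delta_{a^{-1}},\varphi\ra|\leq p(f).
\]
By continuity this holds for all $f\in\ell^1(G)$. Therefore $p$ is a norm, that is, $I=0$.
\end{proof}

\begin{remark}
Theorem~\ref{ideals} says that a uniformly bounded representation of $\PSL_n(R)$ on a Banach space either has finite image or is injective on $\ell^1(\PSL_n(R))$. Boundedness is needed. The identity representation of $\SL_3(\bQ)$ on $\bC^3$ has infinite image and is not injective even on the complex group ring.
\end{remark}

\begin{thm}\label{main}
If $n\geq3$, then $\ell^1(\PSL_n(R))$ is ideally amenable.
\end{thm}

\begin{proof}
Put $G=\PSL_n(R)$. When $R$ is a field, the result follows from Theorem~\ref{ideals} and Lemma~\ref{sup}.

Let $R=\bZ[1/m]$ and let $I$ be a nonzero closed ideal. By Theorem~\ref{ideals}, $I\supset I_M$ with $M$ normal of finite index. So $I^\perp$ is finite dimensional and $M$ acts trivially on it.

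We need the vanishing of the bounded cohomology group $H^2_b(M,\bR)$, which is due to Burger and Monod. The preimage of $M$ in $\SL_n(R)$ is a finite central extension of $M$, so it has the same bounded cohomology. It is an irreducible lattice in the product of $\SL_n(\bR)$ and the groups $\SL_n(\bQ_l)$, where $l$ runs over the primes dividing $m$. The second bounded cohomology of such a lattice is the direct sum of the second continuous bounded cohomology groups of the factors \cite{BM2}, and these vanish for $n\geq3$ \cite{BM1}.

Let $c\colon G\to I^*$ be a bounded cocycle. Lift $c|_M$ to a bounded map $b\colon M\to\ell^\infty(G)$. Then
\[
z(s,t)=b(s)+s\cdot b(t)-b(st)
\]
is a bounded $2$-cocycle on $M$ with values in the trivial finite dimensional module $I^\perp$. Hence $z(s,t)=\beta(s)+\beta(t)-\beta(st)$ for a bounded map $\beta\colon M\to I^\perp$. Now $b-\beta$ is a bounded cocycle from $M$ into $\ell^\infty(G)$ that lifts $c|_M$. It is a coboundary by Lemma~\ref{sup}, and therefore so is $c|_M$.

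This means that the affine action $\psi\mapsto s\cdot\psi+c(s)$ of $G$ on $I^*$ has a point fixed by $M$. The orbit of that point is finite, and its barycenter is fixed by $G$. So $c$ is a coboundary.
\end{proof}

The same lemmas give an embedding theorem. Its counterpart for group rings is due to Bonvallet, Hartley, Passman and Smith \cite{BHPS}.

\begin{cor}\label{embed}
Every group embeds in a group $G$ such that $0$, $I_G$ and $\ell^1(G)$ are the only closed ideals of $\ell^1(G)$. In particular, $\ell^1(G)$ is ideally amenable.
\end{cor}

\begin{proof}
Let $G_0$ be the given group. Given $G_k$, let $W_k$ be the rational vector space with basis $G_k\times\{1,2\}$. Let $H_k\subset\mathrm{GL}(W_k)$ be generated by the elementary matrices and by $G_k$, acting on the basis by left translation. Every group embeds in a simple group, so we can choose a simple group $G_{k+1}\supset W_k\rtimes H_k$. The union $G$ of the $G_k$ is simple.

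Let $I$ be a closed ideal not containing $I_G$, and put $p(f)=\operatorname{dist}(f,I)$. By simplicity, $p(\delta_s-\delta_e)>0$ for all $s\neq e$. Lemmas~\ref{orbits} and~\ref{basic}(a) give $\Sigma_p(W)=\widehat W$ for each coordinate subspace $W\subset W_k$ of finite dimension at least two. Hence $\Sigma_p(W_k)=\widehat W_k$. By Lemma~\ref{descent}, $p(f)\geq|f(e)|$ on $\ell^1(G_k)$ for every $k$, and so on all of $\ell^1(G)$. Thus $I=0$. The last assertion follows from Lemma~\ref{sup}.
\end{proof}

\section{Further remarks and open problems}\label{sec:open}

\begin{enumerate}
\item[1.] Higher rank lattices

Step~3 in the proof of Theorem~\ref{ideals} uses the infinitely many units of $R$. We do not know whether Theorems~\ref{ideals} and~\ref{main} hold for $\PSL_n(\bZ)$ with $n\geq3$, or for cocompact lattices of higher rank.

\item[2.] Connected groups

Our examples for question (B) are discrete. We do not know whether $L^1(G)$ can be ideally amenable for a connected non-amenable group. The Lie group $\SL_3(\bR)$ is a natural test case. Theorem~\ref{main} covers it only with the discrete topology.

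\item[3.] An intrinsic characterization

Outside the classes treated above, we have no group theoretic criterion for the ideal amenability of $\ell^1(G)$. By Corollaries~\ref{free} and~\ref{embed} the property does not pass to subgroups, and it places no restriction on them. It does pass to quotients, as we now show.
\end{enumerate}

\begin{proposition}
If $\ell^1(G)$ is ideally amenable and $N$ is a normal subgroup of $G$, then $\ell^1(G/N)$ is ideally amenable.
\end{proposition}

\begin{proof}
Let $J$ be a closed ideal of $\ell^1(G/N)$ and let $I$ be its preimage in $\ell^1(G)$. Regard $\ell^\infty(G/N)$ as a subspace of $\ell^\infty(G)$. Then $J^\perp=I^\perp$ and $J^*\subset I^*$.

Let $c\colon G/N\to J^*$ be a bounded cocycle. By hypothesis there is $\psi\in\ell^\infty(G)$ such that $c(sN)=s\cdot\psi-\psi+I^\perp$ for all $s\in G$. The bounded cocycle $s\mapsto s\cdot\psi-\psi$ therefore takes its values in $\ell^\infty(G/N)$. By Lemma~\ref{sup} it is the coboundary of some $\psi'\in\ell^\infty(G/N)$. So $c$ is the coboundary of $\psi'+J^\perp\in J^*$.
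\end{proof}

\end{document}
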